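# Nonlinear Aharonov-Bohm scattering of a shallow dark-soliton stripe: solution through the vortex crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of a dark-soliton stripe of small contrast $\mu^2$ by an optical vortex in a defocusing Kerr medium. The existing theory is formal, applies only far from the core, and breaks down when the stripe reaches the vortex. We find the scattered wave explicitly *before, during and after* the crossing. We prove that it approximates the solution of the full nonlinear Schrödinger equation, on the whole transverse plane, over distances of order $\mu^{-3}\ln(1/\mu)$. The solution shows how the crossing makes the stripe asymmetric, and it gives the amplitude with which the vortex seeds the transverse instability. We also prove that, to leading order, the vortex is shifted by $2\mu$ against the motion of the stripe.

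---

A wave passing on the two sides of a flux line or a vortex emerges with a dislocated front. This is the Aharonov-Bohm effect [1]. Its classical version [2] is well understood for linear waves, including the parabolic region behind the vortex where diffraction smooths the dislocation [3].

Neshev, Nepomnyashchy and Kivshar [4], following Ref. [5], replaced the linear wave by a dark-soliton stripe. By a formal expansion far from the core they derived an elliptic equation for the displacement of the stripe, and solved it for the approach to the vortex. After the crossing that solution diverges at short wavelengths, so the asymmetry of the scattered wave, the vortex shift and the ensuing instability were found numerically. Later approximate and numerical studies treat related configurations [6–8], and the need for a theory of the stripe problem is noted in Ref. [9]. The closest rigorous results known to us concern either small perturbations of the vortex [10,11] or long nonlinear waves in a field without zeros [12].

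In this Letter we solve the scattering problem through the crossing for shallow stripes, the regime associated in Ref. [4] with the Aharonov-Bohm effect. We obtain a well-posed solution whose long-wave limit is that of Ref. [4], and we bound its deviation from the exact field, vortex core included.

***Model.*** The field envelope obeys the nonlinear Schrödinger equation

$$i\psi_z+\tfrac12\nabla^2\psi+(1-|\psi|^2)\psi=0,\tag{1}$$

where $\nabla$ acts on $\mathbf r=(x,y)$. The vortex is $V=R_0(r)e^{i\varphi}$, with $1-R_0^2=O(r^{-2})$ and each derivative gaining a power of $1/r$. We write $V_{\mathbf a}=V(\mathbf r-\mathbf a)$. The stripe with velocity $v>0$ is

$$\Phi_0=\mu\tanh X+iv,\qquad X=\mu(x-vz),\qquad \mu=\sqrt{1-v^2}.\tag{2}$$

With $S=\operatorname{sech}^2X$, its intensity is $\rho_0=1-\mu^2S$, and its phase satisfies $\theta_{0x}=-v\mu^2S/\rho_0$.

As in Ref. [4], the input is $\psi=V\Phi_0$ at $z=z_{\rm in}$. The difference $\psi-V\Phi_0$ obeys a defocusing cubic equation with smooth bounded coefficients and a source in every Sobolev space $H^n$. The standard energy argument [13] gives a unique global solution with $\psi-V\Phi_0\in H^n$. Below, $\|\cdot\|$ is the norm of $L^2(dx\,dy)$, and $\langle s\rangle=(1+s^2)^{1/2}$.

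***Linear limit: the Aharonov-Bohm dislocation.*** A front that is simply carried by the flow $\nabla\varphi$ is displaced by

$$h^{(0)}(y,z)=-\int_{z_{\rm in}}^z\frac{y\,dz'}{y^2+v^2z'^2}.\tag{3}$$

After a complete passage this is the step $-(\pi/v)\operatorname{sgn}y$. For the displacement $h$ of a soliton stripe, Ref. [4] gives

$$h_{zz}+\lambda^2h_{yy}=h^{(0)}_{zz},\qquad\lambda^2=\mu^2/3.\tag{4}$$

The response of the harmonic $e^{iky}$ to a sudden displacement is then $\cosh\lambda kz$. The spectrum of a step decays only as $1/k$, so Eq. (4) cannot be continued to $z>0$.

***Nonlinear regime: diffraction of a shallow stripe.*** We let the whole profile of the stripe respond, and not only its position. Put $Y=\mu^2y$ and $T=\mu^3z$, and write the intensity away from the core as $\rho_0+\mu^3N$. We shall prove that the appropriate equation is

$$N_T+\tfrac18\partial_X(4-12S-\partial_X^2)N+\tfrac12\partial_X^{-1}N_{YY}=US',\qquad N|_{T_{\rm in}}=0.\tag{5}$$

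The left side is the linearized Kadomtsev-Petviashvili operator of a shallow stripe [14]. The advection rate $U=\partial_Th^{(0)}$ has the Fourier transform in $Y$

$$\hat U(\ell,T)=\frac{i\pi}{\mu}\operatorname{sgn}(\ell)\,e^{-|\ell|d},\qquad d=v|T|/\mu.\tag{6}$$

Hence, with convergence in mean square,

$$N=-\frac1\mu\int_0^\infty d\ell\,\sin\ell Y\int_{T_{\rm in}}^Te^{-\ell v|T'|/\mu}\,G_X(X,T-T';\ell)\,dT',\tag{7}$$

where

$$\partial_X[8G_T+(4-12S)G_X-G_{XXX}]=4\ell^2G,\qquad G|_{T=0}=S.\tag{8}$$

We build $G$ from the known product modes [15]. The functions $f_p=e^{pX}(p-\tanh X)$ satisfy

$$f_p''=(p^2-2S)f_p,\qquad (p^3-p)f_p=(p^2-1+S)f_p'-\tfrac12S'f_p.$$

For $F=f_pf_q$ and $2\Gamma=p^3-p+q^3-q$, these identities give

$$8\Gamma F+(4-12S)F'-F'''=3(p^2-q^2)(f_p'f_q-f_pf_q').$$

The derivative of the last bracket is $(p^2-q^2)F$. Thus $e^{\Gamma T}F$ solves the differential equation in (8) if $p^2-q^2=\eta$, where $\eta=2|\ell|/\sqrt3$.

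The localized modes have $p=1$ and $q=\pm m$, with $m=\sqrt{1-\eta}$, which may be imaginary. The radiation modes are labelled by a real $\kappa$:

$$p=\frac i2\Big(\kappa-\frac\eta\kappa\Big),\quad q=\frac i2\Big(\kappa+\frac\eta\kappa\Big),\quad \Gamma=-i\Omega,\quad \Omega=\frac\kappa2+\frac{\kappa^3}8+\frac{\ell^2}{2\kappa}.$$

The required superposition is

$$\begin{aligned}G={}&\frac{\pi\eta\operatorname{sech}X}{4\cos(\pi m/2)}\left[\cosh m\Big(X-\frac{\eta T}2\Big)-\frac{\tanh X}{m}\sinh m\Big(X-\frac{\eta T}2\Big)\right]\\&+\frac{\eta^2}8\int_{-\infty}^\infty\frac{f_pf_q\,e^{-i\Omega T}\,d\kappa}{\kappa\sinh(\pi\kappa/2)\,(1-p^2)(1-q^2)}.\end{aligned}\tag{9}$$

To check the initial value, put $\xi=i\kappa$ and $b_\pm(\xi)=(\xi\mp2)/[\xi^2(\xi\mp2)^2-\eta^2]$. From

$$\frac{f_p}{p^2-1}=\frac{e^{pX}}{2\cosh X}\Big(\frac{e^X}{p+1}+\frac{e^{-X}}{p-1}\Big)$$

we obtain

$$\frac{f_pf_q}{\xi(1-p^2)(1-q^2)}=Se^{\xi X}\big[e^{2X}b_+(\xi+2)+b_+(\xi)+b_-(\xi)+e^{-2X}b_-(\xi-2)\big].$$

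Let $F_\pm=\pi\eta^2Se^{\xi X}b_\pm/[4\sin(\pi\xi/2)]$. Indent the contour to the right of $\xi=0$, and shift $\xi$ by $\pm2$ in the first and last terms. At $T=0$ the integral term of Eq. (9) becomes

$$\sum_{0<\operatorname{Re}\xi\le2}\operatorname{Res}F_+\;-\sum_{-2<\operatorname{Re}\xi\le0}\operatorname{Res}F_-.$$

The pole of $F_-$ at $0$ contributes $S$. The poles of $F_+$ at $1+m$ and of $F_-$ at $-1+m$ together contribute $-\pi\eta f_m\operatorname{sech}X/[8m\cos(\pi m/2)]$. The two remaining poles give the same expression with $m\to-m$. These four residues cancel the first line of Eq. (9), so $G|_{T=0}=S$. The case $m=0$ follows by continuity.

Since $\eta^2/\kappa^2=|p-q|^2\le C\langle\kappa\rangle^2\langle|p|\rangle\langle|q|\rangle$, the integrand in Eq. (9), with its prefactor, is bounded and exponentially decaying in $\kappa$, uniformly in $\eta$ and $T$. Thus $G\in H^n(dX)$ for $\ell\ne0$. The right side of Eq. (8) then drops out of the energy estimates for $G_X$, because $\int\partial_X^nG\,\partial_X^{n+1}G\,dX=0$. Also, $G_X-S'$ obeys the same equation as $G_X$, with the source $\ell^2S/2$. Therefore, uniformly in $\ell$,

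$$\|G_X\|_{H^n(dX)}\le C_ne^{C_nT},\qquad\|G_X-S'\|_{L^2(dX)}\le C\ell^2e^{CT}.\tag{10}$$

***Nonlinear wavefront splitting.*** Our main result is that Eqs. (7) and (9) describe the solution of Eq. (1).

**Theorem.** *For every $\sigma>0$ there are $c,\mu_0>0$ with the following property. Let $0<\mu<\mu_0$, $Z=c\mu^{-3}\ln(1/\mu)$ and $-Z\le z_{\rm in}\le z\le Z$. Then there is a point $\mathbf a(z)$ such that*

$$\big\|\,|\psi|^2-|V_{\mathbf a}|^2|\Phi_0|^2-\mu^3N\,\big\|\le\mu^{7/4-\sigma},\tag{11}$$

$$\big|\,\mathbf a+\mu\,[\tanh\mu vz-\tanh\mu vz_{\rm in}]\,\mathbf e_x\big|\le\mu^{9/8-\sigma}.\tag{12}$$

We describe the consequences before giving the proof. For $\eta\to0$ at fixed $X$ and $\eta T$, Eq. (9) gives $G\to S\cosh(\eta T/2)=S\cosh\lambda kz$, where $k=\mu^2\ell$. This is the response of Eq. (4). At finite $\eta$ the growth rate is instead the bounded one of Ref. [15], $\frac12\eta\sqrt{1-\eta}$. For large $\eta$ the localized term is exponentially small, so the short harmonics of the dislocation leave the stripe as radiation.

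Now fix $T_{\rm in}<0$ and let $\mu\to0$. Then $\hat U\to(2\pi i/\ell)\delta(T)$. By Eq. (10) and dominated convergence, $N-h^{(0)}S'$ tends in $L^2(dX\,dY)$ to zero for $T<0$. For $T>0$ it tends to the *diffracted wave*

$$N_d=-2\int_0^\infty\frac{\sin\ell Y}{\ell}\,[G_X(X,T;\ell)-S']\,d\ell,\tag{13}$$

which contains no free parameter. The norm $\|\mu^3N_d\|$ is of order $\mu^{3/2}$. Equation (11) therefore resolves this wave with relative error $O(\mu^{1/4-\sigma})$.

A pure bending $h^{(0)}S'$ is invariant under $(X,Y)\to(-X,-Y)$. The diffracted wave breaks this symmetry. Multiplying Eq. (8) by $S$ and using $(4-12S-\partial_X^2)S'=0$ gives $\partial_T\int SG_X\,dX=\frac12\ell^2\int SG\,dX$. Since $\int SG\,dX\to4/3$ as $\ell\to0$,

$$\int S\hat N_d\,dX=\frac{4\pi i}3\,\ell T+o(\ell).\tag{14}$$

So for every $T>0$ the wave has a nonzero part that is even in $X$ and odd in $Y$. On large scales the stripe becomes darker on the retarded side, $y>0$, and fainter on the other. This agrees qualitatively with the change from a symmetric to an asymmetric deformation seen numerically in Ref. [4].

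The radiation term of Eq. (9) does not grow, and the growth rate of the localized term is largest at $\eta=2/3$. For $T\gg1$ and $|Y|=O(\sqrt T)$, Laplace's method gives, in mean square,

$$N_d\simeq-\frac{C_0}{\sqrt T}\exp\Big(\frac T{3\sqrt3}-\frac{Y^2}{2\sqrt3\,T}\Big)\sin\frac Y{\sqrt3}\;\partial_X\Big[e^{-X/\sqrt3}\,\frac{1+\sqrt3\tanh X}{\cosh X}\Big].\tag{15}$$

Here $C_0=(2\pi/\sqrt3)^{1/2}\,\vartheta/\cos\vartheta\approx2.80$, with $\vartheta=\pi/(2\sqrt3)$. Thus the vortex fixes both the amplitude and the phase of the transverse instability.

***Approximate field without the core.*** The proof starts from a field $\Phi=\sqrt\rho\,e^{i\theta}$ that has no zeros and contains the stripe and the scattered wave.

From now on $C$ denotes constants independent of $\mu$ and of the small number $c$. We write $f\lesssim g$ if $f\le\mu^{-Cc}g$ for sufficiently small $\mu$. This notation absorbs constants, powers of $\ln(1/\mu)$ and factors $e^{C|T|}$. Integrals over $z$ or $T$ run over the range of the theorem.

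We replace the vortex flow by the smooth field

$$\mathbf A=\frac{(-y,x)}{r^2+r_0^2},\qquad r_0=\mu^{-3/2}.$$

In the rest of the proof $U=\mu^{-3}A_x(vz,y)$, which amounts to taking $d=(v^2T^2/\mu^2+\mu)^{1/2}$ in Eq. (6). The function $N$ is still given by Eq. (7). Put

$$K(\ell)=\frac{e^{-\sqrt\mu|\ell|/2}}{|\ell|+\mu},\qquad \kappa_0=(\mu\langle\ell\rangle^2)^{2/3},\qquad K_1=\kappa_0^{3/2}(K+|\hat U|),$$

and note that $\kappa_0\ge\mu\langle\ell\rangle$. Directly from Eq. (6),

$$\int|\hat U|dT\lesssim K,\quad\int T^2|\hat U|dT\lesssim\frac{\mu^2}{\ell^2}K,\quad|\hat U_T|\le\frac{|\ell\hat U|}\mu,\quad\mu^2|\hat U|\lesssim\min(1,\kappa_0^{3/2})K.\tag{16}$$

With norms taken in $\ell$,

$$\|K\|_{L^1}\lesssim1,\quad\|K\|_{L^2}\lesssim\mu^{-1/2},\quad\|\kappa_0^{3/2}K\|_{L^2}+\int\|K_1\|_{L^2}dT\lesssim\mu^{1/4},\quad\int\|K_1\|_{L^1}dT\lesssim1.\tag{17}$$

Extra powers of $\langle\sqrt\mu\,\ell\rangle$ do not affect (17).

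Let a tilde denote the Fourier transform in $X$, with wave number $\kappa$. Equation (8) gives

$$\tilde G=e^{-i\Omega T}\tilde S+\tfrac32\int_0^Te^{-i\Omega(T-T')}\,\widetilde{SG_X}\,dT'.$$

By Eq. (10), $SG_X$ is a Schwartz function whose seminorms are $\lesssim1$ uniformly in $\ell$. Hence, for $j=0,1,2$ and any fixed $n$,

$$|\partial_\kappa^j\tilde G|\lesssim\Big(\frac1{|\kappa|}+\frac{T\ell^2}{\kappa^2}\Big)^j\langle\kappa\rangle^{-n},\qquad|\partial_T^j\tilde G|\lesssim\Big(\frac{\langle\ell\rangle^2}{|\kappa|}\Big)^j\langle\kappa\rangle^{-n}.\tag{18}$$

For the second $T$-derivative we used $\|G_{XT}\|_{H^n(dX)}\lesssim\langle\ell\rangle^2$, which follows from the bound on the first.

Let $\chi$ be a smooth even function, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Let $P$ be the Fourier multiplier $1-\chi(\kappa/\kappa_0)$, which removes the nonparaxial harmonics. Define

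$$\hat g^\circ=\int_{T_{\rm in}}^T\hat U(T')G(T-T')\,dT',\qquad g=Pg^\circ,$$

and take $\theta=\theta_0+\theta_1$, $\rho=\rho_0+\rho_1$, where

$$\theta_1=\mu^2g,\quad\rho_1=\mu^3(g_X+\mu^2M),\quad M=2US-g_T+(S-\tfrac12)g_X+\tfrac14g_{XXX}.\tag{19}$$

At fixed $\ell$, the cutoff and the term $\mu^2M$ change $\hat N$ by $\lesssim\kappa_0^{3/2}K$ in $L^2(dX)$. The smoothing of the flow changes it by $\lesssim\min(|\ell|^{-1},\sqrt\mu)$. Since $dx\,dy=\mu^{-3}dX\,dY$,

$$\|\rho_1-\mu^3N\|\lesssim\mu^{7/4}.\tag{20}$$

For fixed $n\ge1$, the quantity $t_n=|\nabla^n\theta_1|+|\nabla^{n-1}\rho_1|$ satisfies

$$\|t_n\|\lesssim\mu^n,\qquad t_n\lesssim\mu^{n+2},\qquad t_n\lesssim\mu^{n+2}(\langle\mu z\rangle^{-2}+\mu^2)\ \text{ for } r\le|z|/2.\tag{21}$$

Indeed, $\nabla=\mu(\partial_X,\mu\partial_Y)$, and $\mu|\ell|\le\kappa_0\le|\kappa|$ on the support of $P$. For the spatial derivatives of $g$, the first two bounds then follow from (16)–(18). Two $\kappa$-derivatives of the transform give

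$$X^2|\nabla^n\theta_1|\lesssim\mu^{n+2}\iint|\hat U(T')|\Big[1+(T^2+T'^2)\frac{\ell^4}{\kappa_0^2}\Big]dT'd\ell\lesssim\mu^{n+2}\Big(1+\frac{T^2}{\mu^2}\Big).$$

This is the third bound, because $|X|\ge\mu|z|/3$ in that disc. The terms $\mu^2g_T$ and $\mu^2US$ obey the same estimates. This follows from the last bound in (16), from $\tilde G_T=-i\Omega\tilde G+\frac32\widetilde{SG_X}$, and from $\mu^2|\Omega|+\mu^2\le C|\kappa|\langle\kappa\rangle^2$ on the support of $P$.

For the whole field put $s_n=|\nabla^n\theta|+|\nabla^{n-1}(\rho-1)|\le C\mu^{n+1}S+t_n$, and let $W=\langle r\rangle^{-1}\langle r/r_0\rangle^{-1}$. Then

$$s_n\le C\mu^{n+1},\qquad\int\frac{s_n}{\langle r\rangle^2}\,d\mathbf r\lesssim\frac{\mu^{n+1}}{\langle\mu z\rangle},\qquad\int\|Ws_n\|\,dz\lesssim\mu^{n-1/4}.\tag{22}$$

In the second bound, the stripe is integrated directly. For $t_n$ we use the pointwise bounds (21) in $r\le\frac12\max(|z|,\mu^{-2})$ and the Cauchy-Schwarz inequality outside. The first two bounds imply $\|s_n/\langle r\rangle\|\lesssim\mu^{n+1}\langle\mu z\rangle^{-1/2}$. Splitting at $r=|z|/2$ then gives

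$$\|Ws_n\|\lesssim\mu^{n+1}\big[\langle\mu z\rangle^{-1/2}\langle z/r_0\rangle^{-1}+\langle\mu z\rangle^{-2}+\mu^3\big],$$

whose integral is the third bound.

***Accuracy of the approximate field.*** The residuals of the Bernoulli and continuity equations are

$$\mathcal B=\theta_z+\tfrac12|\nabla\theta|^2+\rho-1-\frac{\nabla^2\sqrt\rho}{2\sqrt\rho},\qquad\mathcal C=\rho_z+\nabla\cdot(\rho\nabla\theta).\tag{23}$$

Both vanish for $\Phi_0$. Put $\mathcal B_1=\mathcal B+2\mathbf A\cdot\nabla\theta$ and $\mathcal R=\|\nabla\mathcal B_1\|_{H^2}+\|\mathcal C\|_{H^2}$. We show that

$$\int\mathcal R\,dz\lesssim\mu^{7/4},\qquad\int\|\mathcal C\|_\infty\,dz\lesssim\mu^3.\tag{24}$$

Using $\partial_z=\mu^3\partial_T-v\mu\partial_X$ and $v=1-\mu^2/2+O(\mu^4)$, the parts linear in $(\theta_1,\rho_1)$ are

$$\begin{aligned}\mathcal B_{\rm lin}&=\mu^5\big[g_T+(\tfrac12-S)g_X-\tfrac14g_{XXX}+M+\mu^2(\cdots)\big]=\mu^5\big[2US+\mu^2(\cdots)\big],\\ \mathcal C_{\rm lin}&=\mu^6\big[g_{XT}+\tfrac12g_{XX}-M_X-2(Sg_X)_X+g_{YY}+\mu^2(\cdots)\big]\\&=\mu^6\big\{\partial_X\big[3S(1-P)g^\circ_X-(1-P)(3Sg_X^\circ+2US)\big]+\mu^2(\cdots)\big\}.\end{aligned}$$

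The last step uses that $g_X^\circ$ solves Eq. (5). The dots stand for $g_X$, $g_{YY}$, $M$, $M_T$, $\mu^2M_{YY}$ and their $X$-derivatives, with smooth bounded coefficients depending on $X$. In $\mathcal B_1$, the term $2\mu^5US$ cancels against $2A_x(vz,y)\theta_{0x}$ up to $O(\mu^7)US$.

We estimate these expressions in $H^n(dX)$ at fixed $\ell$. The terms containing $1-P$ are $\lesssim K_1$, since $\int_{|\kappa|<2\kappa_0}\kappa^2d\kappa\le C\kappa_0^3$. For the dotted terms, (16) and (18) give

$$\mu^2\|PG_T\|_{H^n}\lesssim\frac{\mu^2\langle\ell\rangle^2}{\kappa_0^{1/2}}\le\kappa_0^{3/2},\quad\mu^2\|PG_{TT}\|_{H^n}\lesssim\frac{\mu^2\langle\ell\rangle^4}{\kappa_0^{3/2}}=\kappa_0^{3/2},\quad\mu^2|\hat U_T|\le\kappa_0^{3/2}|\hat U|.$$

Thus $\mu^2(\cdots)\lesssim\langle\mu\ell\rangle^2K_1$. The gradient of $\mathcal B_1$ brings one more factor $\mu\langle\mu\ell\rangle$. By (17), these terms contribute $\mu^6\mu^{-3/2}\mu^{-3}\mu^{1/4}=\mu^{7/4}$ to the first integral in (24), and $\mu^6\mu^{-3}$ to the second.

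Three kinds of terms remain.

(i) Terms at least quadratic in $(\theta_1,\rho_1)$ contribute $\lesssim\mu^5$ to $\mathcal R$ and $\lesssim\mu^7$ to $\|\mathcal C\|_\infty$, by (21).

(ii) Since $|\nabla^n\mathbf A|\le C(r+r_0)^{-1-n}$, the term $2\mathbf A\cdot\nabla\theta_1$ contributes $\lesssim\mu^2/(|z|+r_0)+\mu^4(\langle\mu z\rangle^{-2}+\mu^2)$ to $\mathcal R$. Here we again split at $r=|z|/2$.

(iii) The term $2[A_x(x,y)-A_x(vz,y)]\theta_{0x}$ contributes $\lesssim\mu^{3/2}(|z|+r_0)^{-3/2}$ to $\mathcal R$.

These add $\lesssim\mu^2$ and $\lesssim\mu^4$ to the two integrals, which proves (24).

***Energy balance in the presence of the vortex.*** We write the exact field as $\psi=\Phi u$ and show that $u$ stays close to a vortex. This combines the factorization of Ref. [16] with the modulated-energy method (see, e.g., Ref. [17]). Let $\nu=1-|u|^2$ and $\mathbf j=\operatorname{Im}(\bar u\nabla u)$, and write $\nu_{\mathbf a}=1-|V_{\mathbf a}|^2$. Equation (1) becomes, exactly,

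$$u_z=-\frac i\rho\,\mathcal G(u)+\mathcal Tu,\tag{25}$$

$$\mathcal G(u)=-\tfrac12\nabla\cdot(\rho\nabla u)-\rho^2\nu u,\qquad\mathcal Tu=-\nabla\theta\cdot\nabla u-\Big(i\mathcal B+\frac{\mathcal C}{2\rho}\Big)u.$$

We use the energy

$$E(u)=\tfrac12\int\big[\rho(|\nabla u|^2-|\nabla V|^2)+\rho^2(\nu^2-\nu_{\mathbf 0}^2)\big].\tag{26}$$

Integrals over the plane are taken with a radial cutoff whose radius tends to infinity. Since $u-V\in H^n$, no boundary terms survive in the integrations by parts below.

Let $\mathcal E$ be the functional (26) with $\rho=1$. For $u\in V+H^1$, write $u=e^{i\gamma}(V_{\mathbf a}+w)$ with constant $\gamma$. Let $\delta$ denote the difference between a quantity for $u$ and the same quantity for $V_{\mathbf a}$, and put

$$D(\mathbf a,\gamma)=\Big(\int|\nabla(w\bar V_{\mathbf a})|^2+\nu_{\mathbf a}|\nabla w|^2\Big)^{1/2}+\|\delta\nu\|.$$

Gravejat, Pacherie and Smets [11, Proposition 1 and Theorem 1] proved that $\mathcal E$ is invariant under translations and constant phase shifts, and that for some $C,D_0>0$

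$$(\inf D)^2\le C\,\mathcal E(u)\qquad\text{whenever }\ \inf D<D_0.\tag{27}$$

Set $\epsilon(z)=\mu^2+2\inf D$, and call $\mathbf a$ a *centre* if $D(\mathbf a,\gamma)\le\epsilon$ for some $\gamma$. None of the quantities estimated below depends on $\gamma$, so we take $\gamma=0$. We assume for now that, on $[z_{\rm in},z]$ and for all centres,

$$\epsilon\le\mu,\qquad|\mathbf a|\le\mu^{1/2}.\tag{28}$$

Let $\mathbf J$ be the current of $V_{\mathbf a}$, and $\mathcal D=\nabla-i\mathbf J$. Then $\mathcal DV_{\mathbf a}=O(\langle r\rangle^{-3})$. Since $|\nabla V|>0$, the distance $D$ controls $w$ in $H^1$ on a fixed disc. Outside it we apply the logarithmic Hardy inequality to $w\bar V_{\mathbf a}$ and use $\bar V_{\mathbf a}\mathcal Dw=\nabla(w\bar V_{\mathbf a})-w\overline{\mathcal DV_{\mathbf a}}$. This gives the first of the bounds

$$\|\mathcal Dw\|+\Big\|\frac w{\langle r\rangle\ln(2+r)}\Big\|\le C\epsilon,\qquad\Big|\int\mathbf f\cdot\delta\mathbf j\Big|\le C(\|\mathbf f\|\epsilon+\|\mathbf f\|_\infty\epsilon^2).\tag{29}$$

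The second holds for any vector field $\mathbf f$, because $\delta\mathbf j=\operatorname{Im}(\bar u\mathcal Dw+\bar w\mathcal DV_{\mathbf a})-\mathbf J\delta\nu$ and $|u|\le1+|\delta\nu|$.

The first term of Eq. (25) conserves $E$. Hence $dE/dz=I(u)$, where

$$I(u)=(\partial_zE)(u)+2\operatorname{Re}\int\overline{\mathcal G(u)}\,\mathcal Tu,$$

and $\partial_z$ acts only on $\rho$. We integrate by parts and use the definition of $\mathcal C$. Up to a term independent of $u$, and with summation over Greek indices,

$$I(u)=-\int\rho\,\theta_{\alpha\beta}\big[\operatorname{Re}(\partial_\alpha u\,\partial_\beta\bar u)+\tfrac12\rho\nu^2\delta_{\alpha\beta}\big]-\int\rho\nabla\mathcal B\cdot\mathbf j+\int\nu\,\mathcal C_1,$$

where $\theta_{\alpha\beta}=\partial_\alpha\partial_\beta\theta$ and $\mathcal C_1=\rho\mathcal C-\frac14\nabla\cdot[\rho\nabla(\mathcal C/\rho)]$. In terms of $\mathcal D$ and $\mathcal B_1$ this is

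$$\begin{aligned}I(u)={}&-\int\rho\,\theta_{\alpha\beta}\big[\operatorname{Re}(\mathcal D_\alpha u\,\overline{\mathcal D_\beta u})+2(J_\alpha-A_\alpha)j_\beta-J_\alpha J_\beta|u|^2+\tfrac12\rho\nu^2\delta_{\alpha\beta}\big]\\&+\int\rho\,(2\,\partial_\beta\theta\,\nabla A_\beta-\nabla\mathcal B_1)\cdot\mathbf j+\int\nu\,\mathcal C_1.\end{aligned}\tag{30}$$

The slowly decaying part of the vortex flow has cancelled in $\mathbf J-\mathbf A$. Each of $|\mathbf J-\mathbf A|$, $|\mathbf J|^2$, $|\mathcal DV_{\mathbf a}|$, $\nu_{\mathbf a}$ and $|\nabla\mathbf A|/\mu$ is at most $CW$. Therefore (22) and (29) give

$$|I(u)-I(V_{\mathbf a})|\le C\mu^3\epsilon^2+C\big(\|Ws_2\|+\mu\|Ws_1\|+\mathcal R\big)\epsilon.\tag{31}$$

By (22) and (24), the bracket has a $z$-integral $\lesssim\mu^{7/4}$.

We estimate $I(V_{\mathbf a})$ from the definition of $I$, using

$$\mathcal G(V_{\mathbf a})=-\tfrac12\nabla\rho\cdot\nabla V_{\mathbf a}-\rho(\rho-1)\nu_{\mathbf a}V_{\mathbf a}.$$

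There are four contributions.

(i) In $(\partial_zE)(V_{\mathbf a})$ substitute $\rho_z=\mathcal C-\nabla\cdot(\rho\nabla\theta)$. The first part is at most $C|\mathbf a|\|\mathcal C\|_\infty$. In the second, we move the translation by $\mathbf a$ onto the coefficients, and (22) gives $\lesssim|\mathbf a|\mu^4/\langle\mu z\rangle$.

(ii) The term with $\nabla\theta$ equals

$$\int\operatorname{Re}\big[(\nabla\rho\cdot\nabla V_{\mathbf a})(\nabla\theta\cdot\nabla\bar V_{\mathbf a})\big]+\tfrac12\int\nu_{\mathbf a}^2\,\nabla\cdot[\rho(\rho-1)\nabla\theta],$$

whose modulus is $\lesssim\mu^5/\langle\mu z\rangle$.

(iii) Since $\nabla\cdot\mathbf J=0$, the term with $\mathcal B$ equals $-\int(\rho-1)\nabla\mathcal B\cdot\mathbf J$, whose modulus is $\lesssim\mu^2\mathcal R+\mu^5/\langle\mu z\rangle$.

(iv) The term with $\mathcal C$ is $\lesssim\mu^2\|\mathcal C\|_\infty$.

Under (28), these bounds have a total $z$-integral $\lesssim\mu^{7/2}$.

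At $z_{\rm in}$ we have $\theta_1=0$ and $\rho_1=\mu^5(2-P)(US)$. Hence $\|u-V\|_{H^2}\lesssim\mu^{9/4}$ and $|E|\lesssim\mu^4$ there.

It remains to compare $E$ with $\mathcal E$. Since $\mathcal E(V_{\mathbf a})=0$, moving the translation onto the weights gives $|E(V_{\mathbf a})|\lesssim|\mathbf a|\mu^3\le\mu^{7/2}$. Also, $\delta|\nabla u|^2=\delta|\mathcal Du|^2+2\mathbf J\cdot\delta\mathbf j+|\mathbf J|^2\delta\nu$, so that

$$|E(u)-E(V_{\mathbf a})-\mathcal E(u)|\le C\big(\|s_1/\langle r\rangle\|\,\epsilon+\mu^2\epsilon^2\big)\lesssim\mu^2\epsilon.$$

Let $\epsilon_*(z)$ be the maximum of $\epsilon$ on $[z_{\rm in},z]$. Combining these estimates with (27) and (31), we find

$$\epsilon_*^2\le C\mu^3\int_{z_{\rm in}}^z\epsilon_*^2\,dz'+\mu^{-Cc}\big(\mu^{7/4}\epsilon_*+\mu^{7/2}\big).$$

Gronwall's inequality gives

$$\epsilon\lesssim\mu^{7/4}.\tag{32}$$

***Vortex shift.*** We locate the vortex by a moment of the vorticity $\omega=\partial_xj_y-\partial_yj_x$, as in Ref. [18]. For a unit vector $\mathbf e$, put

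$$L=\mu^{-19/8},\quad\Lambda=\chi(r/L)\,\mathbf e\cdot\mathbf r,\quad\boldsymbol\zeta=(\Lambda_y,-\Lambda_x),\quad Q=\int\Lambda\omega=\int\boldsymbol\zeta\cdot\mathbf j.$$

The vorticity $\omega_{\mathbf a}$ of $V_{\mathbf a}$ is radial about $\mathbf a$, is $O(\langle r\rangle^{-4})$, and has integral $2\pi$. On the disc $r\le2L$, Eq. (29) gives $\|\nabla w\|\lesssim\epsilon$ and $\|w\|\lesssim L\epsilon$. Moreover,

$$\delta\mathbf j=\nabla\operatorname{Im}(\bar V_{\mathbf a}w)+\operatorname{Im}(2\bar w\mathcal DV_{\mathbf a}+\bar w\mathcal Dw)-\mathbf J\delta\nu,$$

and the gradient does not contribute to $Q$ because $\nabla\cdot\boldsymbol\zeta=0$. Therefore

$$|Q-2\pi\mathbf e\cdot\mathbf a|\lesssim L^{-1}+\epsilon+L\epsilon^2\lesssim\mu^{9/8}.\tag{33}$$

Inserting Eq. (25) into $dQ/dz=2\int\operatorname{Im}(\bar u_z\,\boldsymbol\zeta\cdot\nabla u)$ gives

$$\begin{aligned}\frac{dQ}{dz}={}&\int\omega\nabla\theta\cdot\nabla\Lambda+\int\partial_\alpha\zeta_\beta\operatorname{Re}(\partial_\alpha u\,\partial_\beta\bar u)\\&-\int\zeta_\beta\,\partial_\alpha\rho\,\Big[\frac1\rho\operatorname{Re}(\partial_\alpha u\,\partial_\beta\bar u)+\frac{\nu^2}2\delta_{\alpha\beta}\Big]+\int\boldsymbol\zeta\cdot\Big(\nu\nabla\mathcal B-\frac{\mathcal C}\rho\mathbf j\Big).\end{aligned}\tag{34}$$

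The second integral vanishes for the stationary solution $V_{\mathbf a}$. For $u$ it is therefore $\lesssim\epsilon/L$, which integrates over $z$ to $\lesssim\mu^{9/8}$. The second line is $\lesssim\mu^3/\langle\mu z\rangle+\mu^3\epsilon+\mathcal R$, which integrates to $\lesssim\mu^{7/4}$.

In the first integral, $|\delta\omega|\le C(|\nabla w|/\langle r\rangle+|\nabla w|^2)$. Replacing $\omega$ by $\omega_{\mathbf a}$, $\nabla\Lambda$ by $\mathbf e$, and $\theta$ by $\theta_0$ changes it by

$$\lesssim\mu^2\epsilon\langle\mu z\rangle^{-1/2}+\mu^2\epsilon^2+\mu^2L^{-2}+\mu^3(\langle\mu z\rangle^{-2}+\mu^2).$$

This also integrates to $\lesssim\mu^{7/4}$. Finally,

$$\int_{z_{\rm in}}^z\theta_{0x}\,dz'=-\mu[\tanh\mu vz-\tanh\mu vz_{\rm in}]+O(\mu^2\langle x\rangle).$$

Integrating against $\omega_{\mathbf a}$ and using (33), with $\mathbf a=0$ at $z_{\rm in}$, we obtain (12) with an error $\lesssim\mu^{9/8}$. Thus the vortex is carried by the flow of the stripe, as was assumed for oblique solitons in Ref. [6]. A complete passage shifts it by $-2\mu\,\mathbf e_x$, with no transverse shift at this order.

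We can now remove the assumption (28). At $z_{\rm in}$ the origin is a centre and $\epsilon\le2\mu^2$. Both $\epsilon$ and $\nu\in L^2$ depend continuously on $z$, and $\|\nu_{\mathbf a}-\nu_{\mathbf a'}\|\ge\min(|\mathbf a-\mathbf a'|,1)/C$. Centres at equal or neighbouring $z$ therefore differ by $O(\epsilon)$. For small $c$, we have shown that (28) implies the stronger bounds $\epsilon\le\mu^{3/2}$ and $|\mathbf a|\le3\mu$. By continuity, (28) holds up to $z=Z$.

The exact intensity is

$$|\psi|^2=\rho_0|V_{\mathbf a}|^2+\rho_1-\rho_1\nu_{\mathbf a}-\rho\,\delta\nu.$$

Equations (20), (21) and (32) give (11) with an error $\lesssim\mu^{7/4}$. Choosing $c$ so small that $Cc\le\sigma$ completes the proof of the theorem. ∎

***Conclusions.*** We have found the wave produced when a shallow dark-soliton stripe crosses an optical vortex, and proved that it approximates the solution of Eq. (1) on the whole plane. The kernel (9) replaces the ill-posed equation (4) and reduces to it for long waves. It gives the asymmetry of the scattered stripe and the initial amplitude of its instability, and Eq. (12) gives the trajectory of the vortex. Since Eq. (1) is also the Gross-Pitaevskii equation, the results apply to planar Bose-Einstein condensates.

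The theorem is asymptotic in the contrast, and we have not computed its constants $c$ and $\mu_0$. Its accuracy does not resolve the enhancement factor $v^2/(v^2-\lambda^2)=1+O(\mu^2)$ predicted in Ref. [4] for the approach. It does not cover deep stripes, and it ends during the exponential growth, before the stripe breaks up.
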